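\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \P {\mathbb P}
\def \E {\mathbb E}
\def \G {\mathcal G}
\def \S {\mathcal S}
\def \tr {{\mathsf T}}
\def \la {\langle}
\def \ra {\rangle}
\numberwithin{equation}{section}

\title[Strictly ergodic subshifts with square-root cancellation]{Strictly ergodic, positive entropy subshifts uncorrelated to the M\"obius function with square-root cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Downarowicz and Serafin \cite{DS2} constructed, for every aperiodic sequence $y$ (such as the M\"obius function), a strictly ergodic subshift over $N$ symbols, of entropy close to $\log N$, uniformly uncorrelated to $y$. Their theorem gives no rate.

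We show that such a subshift can be chosen so that all of its points satisfy
$$
\Bigl|\sum_{i=1}^n\phi(x_i)\,y_i\Bigr|\le C_\phi\sqrt{n\log\log n}
$$
for every function $\phi$ with zero sum over the alphabet. This rate is optimal: for almost every $y\in\{-1,1\}^\N$ no subshift of positive entropy does better. A second construction gives the uniform bound $O(\sqrt{n\log n})$ for all mean zero functions of finitely many coordinates, in a strictly ergodic Bernoulli subshift of any prescribed entropy below $\log N$. For the M\"obius function both bounds are unconditional.
\end{abstract}
\maketitle

\section{Preliminaries}
Throughout, $y=(y_i)_{i\ge1}$ is a real sequence with $|y_i|\le1$. It is \emph{aperiodic} if its average along every infinite arithmetic progression is zero. The M\"obius function $\mu$ is aperiodic.

Fix an alphabet $\Lambda$ with $N\ge2$ symbols, and let $T$ denote the shift on $\Lambda^\Z$. Our subshifts are bilateral; unilateral examples are obtained by deleting the negative coordinates. A subshift is \emph{strictly ergodic} if it has only one invariant measure and this measure has full support. Its topological entropy then equals the entropy of the measure. A function is \emph{local} if it depends on finitely many coordinates. For a block $D$, we write $1_D$ for the indicator of the cylinder with $D$ starting at the coordinate $0$.

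\begin{defn}
A subshift $\Sigma$ is \emph{uniformly uncorrelated} to $y$ if, for every continuous $f$, the averages $\frac1n\sum_{i=1}^nf(T^ix)y_i$ tend to zero uniformly in $x\in\Sigma$.
\end{defn}

It is enough to check this for the functions $1_D$.

For invariant measures $\nu,\nu'$ on $\Lambda^\Z$, let $\bar d(\nu,\nu')$ be the least probability of $x_0\ne x'_0$ over all their joinings. This metric is complete and stronger than the weak-star topology, and entropy is continuous in it. We call a measure \emph{Bernoulli} if it is isomorphic to an i.i.d.\ process. Factors of mixing finite Markov chains are Bernoulli, and so are $\bar d$-limits of Bernoulli measures (see \cite{O}).

The letters $C,c$ stand for positive absolute constants, which may change from line to line. Subscripts indicate other dependence. We write $|v|$ for the Euclidean norm of a vector and $\|A\|$ for the operator norm of a matrix.

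\section{The main results}

Sarnak \cite{Sa} attributes to Bourgain the existence of positive entropy systems uncorrelated to $\mu$. The first published examples are in \cite{DS1}, and they were refined in \cite{DS2} as follows.

\begin{thm}[Downarowicz and Serafin]\label{old}
If $y$ is aperiodic, then some strictly ergodic subshift over $N$ symbols, of entropy as close to $\log N$ as desired, is uniformly uncorrelated to $y$.
\end{thm}

We are not aware of any earlier rate of convergence in this setting. In zero entropy, Algom and Wang \cite{AW} showed that uncorrelation to $\mu$ can be arbitrarily slow. Our first result adds to Theorem \ref{old} the rate of the law of the iterated logarithm, at every point and with one constant.

\begin{thm}\label{lil}
Let $y$ be aperiodic and let $\epsilon>0$. There exists a strictly ergodic subshift $\Sigma$ over $N$ symbols, of entropy larger than $\log N-\epsilon$, which is uniformly uncorrelated to $y$ and has the following property. For every $\phi:\Lambda\to\R$ with zero sum there is $C_\phi$ such that
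\begin{equation}\label{lilbound}
\Bigl|\sum_{i=1}^n\phi(x_i)\,y_i\Bigr|\le C_\phi\sqrt{n\log\log n}\qquad(x\in\Sigma,\ n\ge3).
\end{equation}
\end{thm}

Aperiodicity is needed only for the uniform uncorrelation; the rest holds for every bounded $y$. Part (a) of the next theorem shows that \eqref{lilbound} is best possible, although the subshift is allowed to depend on $y$ and to have arbitrarily small positive entropy.

\begin{thm}\label{low}
Almost every sequence $y$ of independent fair signs is aperiodic and has the following property. Every subshift $\Sigma$ of positive entropy has a symbol whose indicator $\phi$ satisfies, for all $\alpha\in\R$,
\begin{align}
&\limsup_n\frac1{\sqrt{n\log\log n}}\,\sup_{x\in\Sigma}\Bigl|\sum_{i=1}^n(\phi(x_i)-\alpha)\,y_i\Bigr|>0,\tag{a}\\
&\liminf_n\frac1{\sqrt{n\log n}}\,\sup_{x\in\Sigma}\,\max_{k\le n^3}\Bigl|\sum_{i=1}^n(\phi(x_i)-\alpha)\,y_{k+i}\Bigr|>0.\tag{b}
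\end{align}
\end{thm}

With a logarithm in place of the iterated logarithm, we can handle all local functions and any countable collection of weights at once, and we can prescribe the entropy.

\begin{thm}\label{all}
Let $0<h<\log N$, and let $w_m\in[-1,1]^{n_m}$, $m\ge1$, be arbitrary blocks. There exists a strictly ergodic subshift $\Sigma$ over $N$ symbols, of entropy $h$ and with a Bernoulli invariant measure $\nu$, such that every local $f$ satisfies
$$
\Bigl|\sum_{i=1}^{n_m}\Bigl(f(T^ix)-\int f\,d\nu\Bigr)w_m(i)\Bigr|\le C_f\sqrt{n_m\log(m+n_m)}\qquad(x\in\Sigma,\ m\ge1).
$$
\end{thm}

Listing the blocks $(y_{k+1},\dots,y_{k+n})$ in the order of increasing $n+k$, we obtain:

\begin{cor}\label{cor}
For any $y$, the subshift can be chosen so that, for every local $f$ and uniformly in $x\in\Sigma$, $n\ge1$ and $k\ge0$,
$$
\sum_{i=1}^nf(T^ix)\,y_{k+i}=\int f\,d\nu\cdot\sum_{i=1}^ny_{k+i}+O_f\bigl(\sqrt{n\log(2n+k)}\bigr).
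$$
\end{cor}

By Theorem \ref{low}(b), the logarithm cannot be lowered here. For $y=\mu$ and $k=0$, local functions of mean zero have correlation $O(\sqrt{n\log n})$. The bound $O(n^{1/2+\epsilon})$ for \emph{all} local functions on $\Sigma$ is therefore equivalent to the Riemann Hypothesis.

The corollary also bears on the strong MOMO property of \cite{AKLR}, which motivated \cite{DS2}. That property asks for cancellation along every partition of $\N$ into intervals $[a_j,a_{j+1})$ whose lengths tend to infinity, with a new starting point in each interval. It is shown in \cite{AKLR} that, for the Liouville function and under the Chowla conjecture, it excludes positive entropy. By Corollary \ref{cor} and \cite{MR}, our subshift has this cancellation for $\mu$ whenever $(a_{j+1}-a_j)/\log a_j\to\infty$.

Two questions remain open. We do not know whether one subshift can have the rate $\sqrt{n\log\log n}$ for all local functions of mean zero. Theorem \ref{lil} gives it for functions of one coordinate, and Theorem \ref{all} loses a factor $\sqrt{\log n/\log\log n}$. Also, our lower bounds show optimality in the class of aperiodic sequences, not for $\mu$ itself.

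Both constructions concatenate random blocks and discard those which fail certain tests, as in \cite{DS1,DS2}. A union bound over the tests costs a factor $\sqrt{\log n}$. To get below it, as in Spencer's theorem \cite{Sp}, the blocks must be corrected before they are tested. We find the correction by a softened projection of a Gaussian vector onto a convex set; the use of such projections in discrepancy theory is due to Rothvoss \cite{R}.

\section{The proofs}

Subsections \ref{sdom}--\ref{send} prove Theorem \ref{lil}. The last two subsections are independent of them and of each other.

\subsection{Gaussian domination}\label{sdom}
Let $g$ be a standard Gaussian vector. A random vector $Z$ is \emph{$\sigma$-dominated} if $\E\varphi(Z)\le\E\varphi(\sigma g)$ for all convex $\varphi$. Such a vector is centered. By Strassen's theorem \cite{St}, domination is equivalent to the existence of a coupling with $\E(\sigma g\,|\,Z)=Z$. We also use the inequality of Maurey and Pisier \cite{P}: for a real Lipschitz function $F$ and $p\ge1$,
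\begin{equation}\label{pis}
\|F(g)-\E F(g)\|_{L^p}\le C\sqrt p\,\bigl\||\nabla F(g)|\bigr\|_{L^p}.
\end{equation}

\begin{lem}\label{dom}
\begin{enumerate}
\item[(a)] The sum of a $\sigma$-dominated and a $\sigma'$-dominated vector is $(\sigma+\sigma')$-dominated. Domination passes to subvectors, conditional expectations and juxtapositions of independent vectors.
\item[(b)] A centered vector in $[-\rho,\rho]^d$ is $2d\rho$-dominated.
\item[(c)] If a vector function $F$ is $\sigma$-Lipschitz and $\E F(g)=0$, then $F(g)$ is $\sigma$-dominated.
\item[(d)] Let $\sigma\ge\frac12$ and $\epsilon\le\frac1{10}$. Suppose that the law of $Y$ has density at most $1+\epsilon$ with respect to the law of a $\sigma$-dominated vector, and that $m=\E Y$ satisfies $|m|\le\frac\epsilon4$. Then $Y-m$ is $(1+4\epsilon)\sigma$-dominated.
\item[(e)] If $Z,Z'$ are centered real variables and the law of $Z'$ has density at most $2$ with respect to that of $Z$, then $\log\E e^{Z'}\le2\log\E e^Z$.
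\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Jensen's inequality. A fair sign equals $\E(\sqrt{\pi/2}\,g_1\,|\operatorname{sgn}g_1)$, so a fixed vector $v$ multiplied by a fair sign is $2|v|$-dominated. This gives (b) for each coordinate, and we add the coordinates using (a).

For (c), the Clark--Ocone formula gives $F(B_1)=\int_0^1\Gamma_t\,dB_t$, where $B$ is a Brownian motion and $\|\Gamma_t\|\le\sigma$. Add $\int_0^1(\sigma^2I-\Gamma_t\Gamma_t^\tr)^{1/2}dB'_t$, with an independent Brownian motion $B'$. The result has the law of $\sigma g$, and its conditional mean given $B$ is $F(B_1)$.

In (d), after subtracting an affine function, we may assume $\varphi\ge0=\varphi(0)$. Then $t\varphi(v)\le\varphi(tv)$ for $t\ge1$, and $\varphi(-m/\epsilon)\le2\E\varphi(\sigma g)$ by the remark on fair signs. Hence
\begin{align*}
\E\varphi(Y-m)&\le(1+\epsilon)\E\varphi(\sigma g-m)\\
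&\le(1+\epsilon)\bigl((1-\epsilon)\E\varphi(\tfrac{\sigma g}{1-\epsilon})+\epsilon\varphi(-\tfrac m\epsilon)\bigr)\le\E\varphi\bigl(\tfrac{(1+\epsilon)^2}{1-\epsilon}\sigma g\bigr).
\end{align*}
For (e), integrating $e^t-1-t\ge0$ gives $\E e^{Z'}\le2\E e^Z-1\le(\E e^Z)^2$.
\end{proof}

We will change means by \emph{tilting}. Let $Z\in[-\frac14,\frac14]^d$ have covariance matrix $\Gamma\succeq\gamma I$. Multiplying its law by the density $1+\la\Gamma^{-1}m,Z-\E Z\ra$ adds $m$ to the mean, and
\begin{equation}\label{tilt}
|\la\Gamma^{-1}m,Z-\E Z\ra|\le d\,\|m\|_\infty/\gamma.
\end{equation}

\subsection{The inductive scheme}
Choose a large integer $K_0$. All estimates below are asserted for $K_0$ large enough in terms of $N$. Put
$$
K_{s+1}=\lceil K_s^{3/2}\rceil,\qquad L_s=2^{K_s},
$$
and let $b_s$ be the power of two in $[K_s^8,2K_s^8)$. An interval is \emph{aligned} if its length is a power of two which divides its left end. Positions in a block of length $L$ are $0,\dots,L-1$, and we identify them with $\Z_L$.

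Let $J_K=[2^K,2^{K+1})$. A \emph{test vector of order $K$} is a vector
$$
a=2^{-K/2}\sum_{i\in I}y_i\,e_{i+j},
$$
where $I\subset J_K$ is an interval, $j$ is any shift, and the $e_i$ are the coordinate vectors. It may be regarded on $\Z$, or on $\Z_L$ if $2^K\le L$. Note that $|a|\le1$ and $\|a\|_\infty\le2^{-K/2}$. Let $[v]_K$ be the supremum of $|\la a,v\ra|$ over the test vectors of order $K$. Restricting $v$ to an interval does not increase $[v]_K$. Let $R_s$ be the matrix whose rows are the test vectors on $\Z_{L_s}$ with $K\le K_s$ and $I$ aligned, one row for each triple $(K,I,j)$.

Fix an orthogonal basis $\phi_1,\dots,\phi_{N-1}$ of the functions on $\Lambda$ with zero sum, each with supremum norm $\frac14$. For a block $B$, let $\Phi(B)$ be the array $(\phi_l(B_i))_{l,i}$. Its \emph{rows} are indexed by $l$. We will construct distributions $P_s$ on $\Lambda^{L_s}$ such that a $P_s$-distributed block $B$ has the following properties.
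\begin{enumerate}
\item[(I1)] Every row of $\Phi(B)$ is $\sigma_s$-dominated, where $\sigma_s=\frac12+\sum_{t<s}K_t^{-1}\le1$.
\item[(I2)] The covariance matrix of the whole array $\Phi(B)$ is at least $b_s^{-6}I$.
\item[(I3)] If $s\ge1$, $v=R_s^\tr\omega$ and $\|v\|_\infty\le K_s^{-6}$, then every row $\xi$ of $\Phi(B)$ satisfies
$$
\log\E e^{\la v,\xi\ra}\le K_s^{260}|\omega|^2+K_s^{-5}|v|^2.
$$
\end{enumerate}
The uniform distribution $P_0$ has these properties. Blocks in the support of $P_s$ will be called \emph{$s$-blocks}.

Suppose that $P_s$ is defined. In step $s$ we abbreviate
$$
\kappa=K_s,\qquad L=L_{s+1},\qquad b=b_s,\qquad R=R_{s+1},\qquad\lambda=100\sqrt{\log\kappa}.
$$
Note that $\log L\le\kappa^{3/2}$. Let $X\in\Lambda^L$ be a concatenation of independent $P_s$-distributed blocks.

\subsection{The correction}
The next lemma moves a row of $\Phi(X)$ very slightly in each coordinate. The new orders become controlled, while the small orders are almost unaffected.

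\begin{lem}\label{corr}
Let $\xi$ be a row of $\Phi(X)$, regarded on $\Z_L$. There is a vector $U$, which is a function of $\xi$, with the following properties.
\begin{enumerate}
\item[(a)] $U$ is $\sigma_s$-dominated, and $\log\E e^{\la R^\tr\omega,U\ra}\le\frac12\kappa^{390}|\omega|^2$ for all $\omega$.
\item[(b)] With probability at least $1-L^{-20}$ we have $\|U-\xi\|_\infty\le\kappa^{-140}$ and, if $s\ge1$,
$$
\begin{array}{ll}
[U-\xi]_K\le2/\kappa&\text{for }K\le\kappa/2,\\[2pt]
{[U]_K}\le[\xi]_K+4\lambda&\text{for }\kappa/2<K\le\kappa,\\[2pt]
{[U]_K}\le3\lambda&\text{for }\kappa<K\le K_{s+1}.
\end{array}
$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\lceil1000\log_2\kappa\rceil$, and fix a multiple $k$ of $d$ in $[\kappa/2,\kappa-d]$. Call an order $K\le K_{s+1}$ \emph{low} if $K\le k$, and \emph{high} if $K>k+d$. We construct a vector $U^{(k)}$ which behaves well at the low and the high orders. Averaging over $k$ will take care of the gap between them.

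\smallskip
\emph{Step 1: the matrices.} Write $\hat v(\theta)=\sum_iv_ie^{2\pi\mathrm i\,i\theta}$. We identify a circulant matrix with its symbol, and ``mean'' refers to $\theta\in\frac1L\Z/\Z$. The matrix $Q=R^\tr R$ has the symbol $\sum_{K\le K_{s+1}}Q_K$, where
$$
Q_K=2^{-K}\sum_{I\subset J_K\text{ aligned}}|\widehat{y1_I}|^2.
$$
Both the mean and the integral of $Q_K$ are at most $K+1$, so the mean of $Q$ is at most $2\kappa^3$. Every subinterval of $J_K$ is a disjoint union of at most $2(K+1)$ aligned intervals. Hence every test vector $a$ of order $K$ satisfies
\begin{equation}\label{sq}
|\hat a|^2\le2(K+1)Q_K.
\end{equation}

The function $Q_K$ is a nonnegative trigonometric polynomial of degree less than $2^K$. It is therefore reproduced by a de la Vall\'ee Poussin kernel, whose modulus is at most $F_K(\theta)=C2^K(1+2^K\operatorname{dist}(\theta,\Z))^{-2}$. Thus
$$
\tau=\sum_{K\le k}Q_K*F_K\qquad\text{satisfies}\qquad\tau\ge\sum_{K\le k}Q_K,\quad|\tau'|\le2^{k+1}\tau,\quad\int\tau\le C\kappa^2.
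$$
As $2^k\le L$, the mean of $\tau$ is also at most $C\kappa^2$. Let $S$ be the real symmetric circulant matrix with the symbol $(1+\kappa^{-300}\tau)^{-1}$.

Let $A$ be the matrix whose rows $a_j$ are the test vectors of high orders $K$ for which $I$ is an initial segment of $J_K$ with length divisible by $2^K/b$. For each $K$ there are $b$ such segments, so \eqref{sq} gives $A^\tr A\preceq\kappa^{10}Q$.

\smallskip
\emph{Step 2: the definition of $U^{(k)}$.} By (I1) we can couple $\xi$ with $G=\sigma_sg$ so that $\E(G\,|\,\xi)=\xi$. Let $\psi(t)=\operatorname{sgn}(t)(|t|-\lambda)_+$, applied coordinatewise, and let $u=u(G)$ minimize the strictly convex function
$$
\tfrac12\la u,(S^{-1}+\kappa^{-390}Q)u\ra+\tfrac12\kappa^2|\psi(Au)|^2-\la u,G\ra.
$$
Then $u$ is an odd function of $G$, and
$$
u=SG-S\zeta,\qquad\text{where}\quad\zeta=\kappa^{-390}Qu+\kappa^2A^\tr\psi(Au).
$$
We define
$$
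U^{(k)}=\E(u\,|\,\xi)=S\xi-\E(S\zeta\,|\,\xi).
$$

The map $G\mapsto u$ is a piecewise linear homeomorphism. Almost everywhere its derivative is
$$
J=(S^{-1}+\kappa^{-390}Q+\kappa^2A^\tr\Pi A)^{-1}\preceq I,
$$
where $\Pi$ is the coordinate projection onto the indices $j$ with $|\la a_j,u\ra|>\lambda$. If $M^\tr M\preceq J^{-1}$, then $\|MJ\|^2=\|JM^\tr MJ\|\le\|J\|\le1$. Consequently,
\begin{equation}\label{jac}
\|J\|\le1,\qquad\|RJ\|\le\kappa^{195},\qquad\|AJ\|\le\kappa^{200},\qquad\|\Pi AJ\|\le\kappa^{-1}.
\end{equation}
By Lemma \ref{dom}(c), the first two bounds give (a) for $u$. Jensen's inequality then gives (a) for $U^{(k)}$ and for any average of these vectors.

\smallskip
\emph{Step 3: the high orders and the gap.} Let $p=30\log L$, so that the factor $C\sqrt p$ in \eqref{pis} is at most $\kappa^{0.8}$. Odd functions of $G$ are centered, so \eqref{pis} and \eqref{jac} give
\begin{equation}\label{crude}
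\|\la v,u\ra\|_{L^p}\le\kappa^{0.8}|v|\quad\text{for all }v,\qquad\|\psi(\la a_j,u\ra)\|_{L^p}\le\kappa^{-0.2}.
\end{equation}
A test vector $a$ of high order is a difference of at most two rows of $A$, up to an error of norm at most $2b^{-1/2}$. Hence
\begin{equation}\label{high}
\bigl\|(|\la a,u\ra|-2\lambda)_+\bigr\|_{L^p}\le1.
\end{equation}

\smallskip
\emph{Step 4: the effect of $\zeta$.} Let $a$ be a test vector of low order or a coordinate vector, and put $v=Sa$. In the first case, \eqref{sq} gives $|\hat v|^2\le2(\kappa+1)S^2\tau\le2(\kappa+1)\kappa^{300}$. In the second case $|\hat v|\le1$. Multiplying by the mean of $Q$, we get
\begin{equation}\label{Rv}
|Rv|^2\le\kappa^{305}\quad\text{and}\quad|Rv|^2\le\kappa^4,\quad\text{respectively.}
\end{equation}

Next we show that $\|v\|_1\le C2^{k/2}$. Translate $a$ so that it is supported in $[0,2^k)$. The symbol of $S$ satisfies $0\le S\le1$ and $|S'|\le2^{k+1}$. On the circle, therefore, $S\hat a$ has $L^2$-norm at most $1$, and its derivative has $L^2$-norm at most $C2^k$. By the Cauchy--Schwarz inequality its Fourier coefficients have $\ell^1$-norm at most $C2^{k/2}$. The vector $v$ is their periodization, which proves the claim. The entries of $A$ are at most $2^{-(k+d)/2}$ in modulus, so
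\begin{equation}\label{coh}
\|Av\|_\infty\le C\kappa^{-500}.
\end{equation}

Now write
$$
\la a,S\zeta\ra=\kappa^{-390}\la Rv,Ru\ra+\kappa^2\la Av,\psi(Au)\ra.
$$
By \eqref{jac}, the gradients of the two terms have norms at most $\kappa^{-195}|Rv|$ and $\kappa|\Pi Av|$. With $\chi(t)=(|t|-\lambda+1)_+$ we have
$$
|\Pi Av|\le H:=\Bigl(\sum_j(Av)_j^2\,\chi(\la a_j,u\ra)^2\Bigr)^{1/2}.
$$
Since $u$ is $1$-dominated, $\E\chi(\la a_j,u\ra)^2\le\kappa^{-4000}$. Also $|Av|\le\kappa^5|Rv|$, so $\E H\le\kappa^{-1000}$. By \eqref{jac} and \eqref{coh}, $H$ is a $C\kappa^{-300}$-Lipschitz function of $G$. Thus \eqref{pis} gives $\|H\|_{L^p}\le\kappa^{-298}$. Applying \eqref{pis} once more, together with \eqref{Rv}, we obtain
\begin{equation}\label{zeta}
\|\la a,S\zeta\ra\|_{L^p}\le
\begin{cases}\kappa^{-40}&\text{for test vectors of low order,}\\
\kappa^{-190}&\text{for coordinate vectors.}\end{cases}
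\end{equation}

\smallskip
\emph{Step 5: the effect of $S$.} The matrix $I-S$ is the convolution with a kernel $\eta$. Its symbol lies between $0$ and $\min(1,\kappa^{-300}\tau)$, so $|\eta|^2\le\kappa^{-296}$. By domination,
\begin{equation}\label{lin1}
\|(\xi-S\xi)_i\|_{L^p}\le\kappa^{-147}.
\end{equation}

Assume now that $s\ge1$. Let $a$ be a test vector of low order $K$, and put $v=\kappa^3\eta*a$. Then $|v|\le\kappa^3$ and $\|v\|_\infty\le\kappa^{-145}$. Let $B$ range over the aligned intervals of length $L_s$. Each shift of $a$ meets at most two of them, and its restriction to one of them is a sum of at most $2(K+1)$ rows of $R_s$. Different shifts of $a$ use different rows. Hence $v|_B=R_s^\tr\omega_B$, where
$$
\sum_B|\omega_B|^2\le4(K+1)\kappa^6|\eta|^2\le\kappa^{-288}.
$$
The vectors $\xi|_B$ are independent, so (I3) gives $\log\E e^{\pm\la v,\xi\ra}\le2\kappa$. Therefore
\begin{equation}\label{lin2}
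\P\bigl(|\la a,\xi-S\xi\ra|>1/\kappa\bigr)\le2e^{2\kappa-\kappa^2}\le L^{-30}.
\end{equation}

\smallskip
\emph{Step 6: averaging.} The bounds \eqref{crude}, \eqref{high} and \eqref{zeta} survive conditioning on $\xi$, by Jensen's inequality. A variable exceeds $e$ times its $L^p$-norm with probability at most $L^{-30}$, and we have fewer than $L^5$ variables to consider. So with probability at least $1-L^{-20}$ the following holds for all admissible $k$:
\begin{itemize}
\item $\|U^{(k)}-\xi\|_\infty\le\kappa^{-140}$, by \eqref{zeta} and \eqref{lin1};
\item $[U^{(k)}-\xi]_K\le2/\kappa$ for low $K$, if $s\ge1$, by \eqref{zeta} and \eqref{lin2};
\item $[U^{(k)}]_K\le2\lambda+3$ for high $K$, and $[U^{(k)}]_K\le3\kappa^{0.8}$ for all $K$.
\end{itemize}
Let $U$ be the average of the vectors $U^{(k)}$. Orders $K\le\kappa/2$ are always low, and orders $K>\kappa$ are always high. There are at least $\kappa/(3d)$ admissible values of $k$, and a given order lies in the gap for at most one of them. That term contributes at most $9d\kappa^{-0.2}\le1$ to $[U]_K$. This proves (b).
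\end{proof}

\subsection{The passage to blocks}
Apply Lemma \ref{corr} to every row. From now on $U$ denotes the resulting array, $z=U-\Phi(X)$, and $E_1$ is the event that (b) holds in all rows. Statements about domination and about $[\,\cdot\,]_K$ refer to each row.

Call aligned intervals of length $b$ \emph{cells}, and those of length $b^3$ \emph{groups}. In each group select one of its $b^2$ cells uniformly, independently of $X$ and of the other groups. Let $\S$ be the union of the selected cells.

Put $m=(b^2-1)z$ on $E_1$, and $m=0$ otherwise. Given $X$, draw a block $Y$ independently of $\S$ and independently on different cells. On a cell $B$ we use the unconditional distribution of $X|_B$, tilted so that $\Phi(Y|_B)$ has mean $m|_B$. By (I2) and \eqref{tilt}, the tilting density differs from $1$ by at most $Nb^9\kappa^{-140}\le\kappa^{-60}$.

Let $X'$ equal $Y$ on $\S$ and $X$ elsewhere. Define
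$$
V=\begin{cases}\Phi(X')&\text{on }E_1,\\(1-b^{-2})U&\text{otherwise,}\end{cases}
\qquad\qquad\Delta=V-(1-b^{-2})U.
$$
The choice of $m$ gives $\E(\Delta\,|\,X)=0$. Given $X$, the restrictions of $\Delta$ to different groups are independent. On $E_1$, $\Delta$ is the centered version of $\Phi(X')-\Phi(X)$, so each of its rows has $\ell^1$-norm at most $b$ on every group.

\smallskip
\emph{Domination.} Let $\Xi=1_\S m-1_{\S^c}z$ on $E_1$, and $\Xi=0$ otherwise. Consider
$$
\tilde V=1_{\S^c}U+1_\S(\Phi(Y)-m)+\Xi.
$$
On $E_1$ we have $\tilde V=V$, and off $E_1$ we have $\E(\tilde V\,|\,X)=V$. So $V$ is a conditional expectation of $\tilde V$.

Put $\sigma'=(1+4\kappa^{-60})\sigma_s$. Given $X$ and $\S$, the second term of $\tilde V$ is $\sigma'$-dominated on $\S$, by Lemma \ref{dom}(d) applied in each cell. Given $\S$, the first term is $\sigma_s$-dominated on $\S^c$. The two terms occupy disjoint coordinates, so their sum is $\sigma'$-dominated. Given $X$, the term $\Xi$ is centered and independent on different groups, and its entries are at most $b^2\kappa^{-140}$ in modulus. By Lemma \ref{dom}(b) it is $\kappa^{-60}$-dominated. Thus $V$ is $(\sigma_s+5\kappa^{-60})$-dominated.

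\smallskip
\emph{Exponential moments.} Let $v=R^\tr\omega$ with $\|v\|_\infty\le1/b$. The contribution of a group $B$ to $\la v,\Delta\ra$ is bounded by $1$. Its conditional variance is at most $b^{-2}\cdot\frac b4\,|v1_B|^2$. Together with Lemma \ref{corr}(a), this gives
\begin{equation}\label{mgf}
\log\E e^{\la v,V\ra}\le\tfrac12\kappa^{390}|\omega|^2+\tfrac1{4b}|v|^2.
\end{equation}

\smallskip
\emph{The tests.} Let $\pi_s(D,i)$ be the probability that $D$ occurs at position $i$ in an aligned concatenation of independent $P_s$-distributed blocks. Let $E$ be the event that $E_1$ occurs and the following two tests are passed.
\begin{enumerate}
\item[(T1)] $[\Delta]_K\le1/\kappa$ whenever $b^3\le2^K\le L$.
\item[(T2)] For every block $D$ of length at most $\kappa$, and for $w\equiv1$ as well as for $w_i=y_{i+j}$ with $1\le j\le L_{s+2}^4$,
$$
\Bigl|\sum_i\bigl(1_D(T^iX)-\pi_s(D,i)\bigr)w_i\Bigr|\le L^{2/3},
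$$
where $i$ ranges over the positions at which $D$ fits in $X$.
\end{enumerate}
A test vector in (T1) meets at most $3\cdot2^Kb^{-3}$ groups, each contributing at most $b2^{-K/2}$. By Hoeffding's inequality it causes a failure with probability at most $2\exp(-b/(6\kappa^2))$. Each inequality in (T2) fails with probability at most $2\exp(-cL^{1/3}/L_s)$, by the bounded differences inequality. There are at most $\exp(C\kappa^{9/4})$ inequalities altogether. Hence $\P(E)\ge1-L^{-19}$.

\smallskip
\emph{The definition of $P_{s+1}$.} Given $X$ and $\S$, the array $\Phi(Y)$ has covariance at least $\frac12b^{-6}I$. Each cell is selected with probability $b^{-2}$, so given $E_1$ the covariance of $\Phi(X')$ is at least $\frac12b^{-8}I$. Conditioning further on $E$ changes the entries of this matrix by $O(L^{-19})$. Since $V$ is centered and $1$-dominated, the entries of $\E(V\,|\,E)$ are at most $L^{-9}$ in modulus.

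Condition on $E$, and then tilt so that $\Phi(X')$ has mean zero. Let $P_{s+1}$ be the resulting law of $X'$. By \eqref{tilt}, the two operations together multiply the underlying probability by a density not exceeding $1+L^{-6}$. Now (I1) follows from Lemma \ref{dom}(d). The covariance is at least $\frac14b^{-8}I\succeq b_{s+1}^{-6}I$, which is (I2). Finally, (I3) follows from \eqref{mgf} and Lemma \ref{dom}(e), because $\kappa^{390}\le K_{s+1}^{260}$ and $K_{s+1}^5\le b\le K_{s+1}^6$. This completes step $s$.

We record one more consequence of the bound on the density. A $P_{s+1}$-distributed block can be coupled with a concatenation of independent $P_s$-distributed blocks so that
\begin{equation}\label{coup}
\text{they differ at any given position with probability at most }3b_s^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{lil}}\label{send}
Let $\nu_s$ be the invariant measure obtained by concatenating independent $P_s$-distributed blocks and averaging over shifts. By \eqref{coup}, these measures converge in $\bar d$ to a measure $\nu$. Its distance from the uniform Bernoulli measure $\nu_0$ is at most $3\sum_sb_s^{-2}$, so its entropy exceeds $\log N-\epsilon$ if $K_0$ is large. Let $\Sigma$ be the support of $\nu$. Every block of $\Sigma$ occurs in a concatenation of $s$-blocks, for all large $s$.

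\smallskip
\emph{The rate.} For $K\le K_s$, let $\Theta_s(K)$ be the maximum of $[\Phi(B)]_K$ over the aligned subblocks $B$ of length $2^K$ of $s$-blocks, where $\Phi(B)$ is extended by zeros. A test vector of order $K$ meets at most two aligned intervals of length $2^K$. So a concatenation of $s$-blocks, linear or cyclic, has seminorm at most $2\Theta_s(K)$. For $s\ge1$ we claim that
$$
\Theta_{s+1}(K)\le\begin{cases}
\Theta_s(K)&\text{if }2^K\le b,\\
3\Theta_s(K)&\text{if }b<2^K<b^3,\\
(1+\frac1\kappa)\Theta_s(K)+\frac3\kappa&\text{if }b^3\le2^K\le2^{\kappa/2},\\
2\Theta_s(K)+5\lambda&\text{if }\kappa/2<K\le\kappa,\\
4\lambda&\text{if }\kappa<K\le K_{s+1}.
\end{cases}
$$
Indeed, an inserted cell is a piece of an $s$-block, placed at the same position modulo $L_s$. In the first case an aligned subblock lies within one cell. In the second it meets at most one selected cell, so it consists of at most three pieces of old subblocks. The third case follows from Lemma \ref{corr}(b), (T1) and the identity
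$$
\Phi(X')-\Phi(X)=\Delta+(1-b^{-2})z-b^{-2}\Phi(X).
$$
The last two follow in the same way from $\Phi(X')=(1-b^{-2})U+\Delta$.

Fix $K>K_1$ and let $s$ increase. The fifth case comes first and gives $400\sqrt{\log K}$. The fourth occurs at most once, and then $\kappa<2K$. The second occurs at most four times, since $b_{s+1}\ge b_s^{1.4}$. Also $\sum_s1/K_s\le\frac12$. It follows that $\Theta_s(K)\le C\sqrt{\log K}$ for all $s$. For $K\le K_1$ we have the trivial bound $2^{K_1/2}$. Thus
$$
[\Phi(x)]_K\le C_{K_0}\sqrt{\log(K+2)}\qquad(x\in\Sigma,\ K\ge0).
$$
The interval $[1,n]$ is a union of subintervals of the sets $J_K$ with $2^K\le n$. Multiplying by $2^{K/2}$ and summing over these $K$, we obtain \eqref{lilbound}.

\smallskip
\emph{Strict ergodicity and uncorrelation.} Fix a block $D$. By \eqref{coup}, the periodic sequences $\pi_s(D,\cdot)$ converge uniformly to a sequence $\pi(D,\cdot)$. Given a large $n$, choose $t$ and $r$ with
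$$
L_t^4\le n<L_{t+1}^4,\qquad n^{1/2}\le b_r\le n^{0.9}.
$$
Then $r>t$ and $L_t$ divides $b_r$.

Steps $s\ge r$ create no new aligned subblocks of length $b_r$. A step $s<r$ alters at most the proportion $b_s^{-2}+b_s/b_r$ of such a subblock. Hence every aligned subblock of length $b_r$ of an $s$-block, $s\ge r$, is close to a concatenation of blocks of length $L_t$ which passed (T2) in step $t-1$. The proportion of differing places is at most
$$
\sum_{t-1\le s<r}(b_s^{-2}+b_s/b_r),
$$
which tends to zero as $n\to\infty$. Apart from $o(n)$ places, a window of length $n$ is covered by such subblocks. So for every $x\in\Sigma$ there is $j$ such that, for both $w\equiv1$ and $w=y$,
$$
\sum_{i=1}^n1_D(T^ix)w_i=\sum_{i=1}^n\pi(D,i+j)w_i+o(n),
$$
with the error uniform in $x$.

Recall that $\pi(D,\cdot)$ is a uniform limit of periodic sequences. For $w\equiv1$, the frequencies of $D$ therefore converge uniformly on $\Sigma$ to a constant, so $\Sigma$ is strictly ergodic. For $w=y$, aperiodicity makes the right hand side $o(n)$ uniformly in $j$. This ends the proof. \qed

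\subsection{Proof of Theorem \ref{low}}
Almost surely $y$ is aperiodic and obeys the law of the iterated logarithm. A subshift embeds in the product of its images under the indicators of the symbols, so one of these images has positive entropy. We may thus assume that $\Sigma\subset\{0,1\}^\Z$ and that its entropy exceeds a rational number $h>0$. Choose a rational $\rho>0$ such that Hamming balls of radius $\rho n$ in $\{0,1\}^n$ have at most $e^{hn/4}$ elements, and put $\epsilon=\sqrt\rho/4$.

\smallskip
(a) Fix a rational $\beta$ and an integer $k_0$, and let $\G_{k_0}=\{0,1\}^{2^{k_0}}$. For $k>k_0$ and $n=2^k$, let $\G_k$ consist of those concatenations $B$ of two blocks from $\G_{k-1}$ for which
\begin{equation}\label{cyc}
\Bigl|\sum_{i=0}^{n-1}(B_{(i+j)\bmod n}-\beta)\,y_{n+i}\Bigr|\le\epsilon\sqrt{n\log k}\qquad\text{for all }j.
\end{equation}
The numbers $h_k=2^{-k}\log\#\G_k$ do not increase. We will show that $\lim h_k\le h$ almost surely. There are only countably many choices of $h$, $\beta$ and $k_0$.

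This implies (a). Indeed, suppose that the upper limit is zero for some $\alpha$. By the law of the iterated logarithm for $y$, it is less than $\epsilon/10$ for a nearby rational $\beta$. If $B$ is a block of $\Sigma$, the sum in \eqref{cyc} splits into two sums over intervals. Each of them is a difference of two sums as in (a), of lengths between $n-1$ and $2n$. So, for large $k_0$, all blocks of $\Sigma$ of length $2^k$ belong to $\G_k$. This contradicts $\lim h_k\le h$.

Condition on $y_1,\dots,y_{n-1}$. This determines the set $\mathcal L$ of concatenations of two blocks from $\G_{k-1}$. To a block $B$ assign the vector in $\Z^{2n}$ obtained by rounding the real and imaginary parts of $\hat B(\theta)/(H\sqrt n)$, $\theta\in\frac1n\Z/\Z$, to the nearest integers. By Parseval's identity this vector has $\ell^1$-norm at most $4n/H^2$. So, if $H=H(h)$ is large, the assignment divides $\mathcal L$ into at most $e^{hn/4}$ classes.

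Let $B,B'$ belong to one class and differ in at least $\rho n$ places. The circulant matrix $A$ formed by the shifts of $(B-B')/\sqrt n$ has norm at most $2H$. Put $\xi=(y_n,\dots,y_{2n-1})$ and $\ell=2\epsilon\sqrt{\log k}$. If both blocks satisfy \eqref{cyc}, then
$$
F(\xi):=\operatorname{dist}(A\xi,[-\ell,\ell]^n)=0.
$$
Each coordinate of $\sqrt nA\xi$ is a sum of at least $\rho n$ independent signs. By the Berry--Esseen theorem, for large $k$ each coordinate of $A\xi$ exceeds $\ell+1$ with probability at least $k^{-1/4}$. If $Z$ is the number of coordinates that do so, then $F\ge\sqrt Z\ge Z/\sqrt n$. Hence $\E F\ge k^{-1/4}\sqrt n$.

The function $F$ is convex and $2H$-Lipschitz. Talagrand's inequality \cite{T} states that such a function of independent signs satisfies $\P(|F-\E F|\ge t)\le Ce^{-ct^2/H^2}$. Thus
$$
\P(B,B'\in\G_k)\le q:=C\exp(-c_h\,nk^{-1/2}).
$$
Summing over the classes $\mathcal C$ and using the Cauchy--Schwarz inequality twice, we get
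$$
\E\,\#\G_k\le\sum_{\mathcal C}\bigl(q(\#\mathcal C)^2+e^{hn/4}\#\mathcal C\bigr)^{1/2}\le\sqrt q\,\#\mathcal L+\bigl(e^{hn/2}\#\mathcal L\bigr)^{1/2}.
$$
If $h_{k-1}\ge h$, then $\#\mathcal L\ge e^{hn}$, and the right hand side is at most $(\sqrt q+e^{-hn/4})\#\mathcal L$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
$$
h_k\le h_{k-1}-c'_hk^{-1/2}
$$
for all large $k$ with $h_{k-1}\ge h$. Since $\sum k^{-1/2}$ diverges, $\lim h_k\le h$.

\smallskip
(b) Fix $v\in\{-1,0,1\}^n$ with at least $\rho n$ nonzero entries. For large $n$, the sum $\sum_iv_iy_{k+i}$ exceeds $\frac12\sqrt{\rho n\log n}$ with probability at least $n^{-1/4}$. These events are independent for $k=n,2n,\dots,n^3$, so none of them occurs with probability at most $\exp(-n^{7/4})$. There are at most $3^n$ vectors $v$. Almost surely, then, for all large $n$ one of the events occurs for every $v$. Take for $v$ the difference of two blocks of $\Sigma$ which differ in at least $\rho n$ places. The constant $\alpha$ cancels in this difference, and (b) follows. \qed

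\subsection{Proof of Theorem \ref{all}}
Here the blocks have random lengths, which prevents periodic main terms. The parameters of the previous subsections are no longer in force.

Let $L$ be a large even integer. Call a distribution $P$ on blocks \emph{$L$-regular} if all lengths lie in $[L,3L]$ and each length in $[\frac32L,2L]$ has probability at least $\frac1{7L}$. Let $\ell$ be the mean length, and let $\nu_P$ be the stationary process obtained by concatenating independent $P$-distributed blocks. Let $u(k)$ be the probability that $k$ is a partial sum of their lengths.

\begin{lem}\label{ren}
Let $P$ and $P'$ be $L$-regular, with total variation distance $\delta$.
\begin{enumerate}
\item[(a)] The measure $\nu_P$ is a factor of a mixing Markov chain, and $|\ell u(k)-1|\le CLe^{-ck/L}$. If events $E,F$ depend on the coordinates on opposite sides of a gap of length $k\ge6L$, then
$$
|\nu_P(E\cap F)-\nu_P(E)\nu_P(F)|\le CLe^{-ck/L}\nu_P(E)\nu_P(F).
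$$
\item[(b)] $\bar d(\nu_P,\nu_{P'})\le CL\delta$.
\item[(c)] If $P\le(1+\epsilon)P'$ and $E$ depends on $n$ consecutive coordinates, then $\nu_P(E)\le e^{C\epsilon n}\nu_{P'}(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Markov chain whose state $(W,i)$ consists of the current block and the position in it. Its stationary distribution is $P(W)/\ell$. Summing twenty lengths shows that $u(k)\ge c/L$ for $k\in[31L,39L]$. So from any state, the chain is in $(W,i)$ after $38L$ steps with probability at least $cP(W)/L$. Doeblin's theorem gives $|u(k)-1/\ell|\le Ce^{-ck/L}$. From any state, the probability of being in $(W,i)$ after $k\ge6L$ steps is $u(k')P(W)$, for some $k'\ge k-6L$. This proves (a).

For (b) we may assume $\delta\le\frac12$. Couple the two chains on consecutive time intervals of length $38L$. If they start an interval in the same state, they can be kept together except with probability $38L\delta$. Otherwise, they can be made to end it in the same state with probability at least $c$. In the long run, the proportion of intervals containing a disagreement is at most $CL\delta$.

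For (c), the probability that a window is covered by given blocks $W_1,\dots,W_j$, with a given offset, equals $\ell^{-1}\prod_iP(W_i)$. Here $j\le n$, and the two mean lengths have ratio $1+O(\epsilon)$.
\end{proof}

Interlace the list $(w_m)$ with the constant blocks $(1,\dots,1)$ of all lengths; this affects only the constants $C_f$. Let $L_0=1$, let $L_1$ be large and even, and put $L_{t+1}=L_t^2$ and $\epsilon_t=L_t^{-20}$ for $t\ge1$. Let $P_0$ be any distribution on $\Lambda$, and let $\nu_0$ be the corresponding i.i.d.\ process.

Given $P_{t-1}$, choose an integer uniformly in $(L_t,2L_t]$. Concatenate independent $P_{t-1}$-distributed blocks until the total length first reaches this integer, and let $P_t^*$ be the law of the result. Then $\nu_{P^*_t}=\nu_{t-1}$. We will define $P_t$ so that
\begin{equation}\label{near}
P_t\le(1+2\epsilon_t)P_t^*,
\end{equation}
and we put $\nu_t=\nu_{P_t}$.

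Both $P_t^*$ and $P_t$ are then $L_t$-regular. Indeed, the length equals $k\in[\frac32L_t,2L_t]$ whenever $k$ is a partial sum and the chosen integer lies in $(k-L_{t-1},k]$. By Lemma \ref{ren}(a) at level $t-1$ (trivially if $t=1$), this has probability at least $\frac1{6L_t}$. In particular,
\begin{equation}\label{dbar}
\bar d(\nu_t,\nu_{t-1})\le CL_t\epsilon_t.
\end{equation}

\begin{lem}\label{tail}
There is an absolute constant $C_0\ge2$ with the following property. Suppose that \eqref{near} holds at all levels up to $t$. Then for every block $D$ of length $r$, every $w\in[-1,1]^n$ and every $p\ge1$,
$$
\nu_t\Bigl(\Bigl|\sum_{i=1}^n\bigl(1_D\circ T^i-\nu_t(D)\bigr)w_i\Bigr|>C_0r^2\sqrt{np}\Bigr)\le e^{-p}.
$$
\end{lem}

\begin{proof}
Let $V_s=\sum_{k\in\Z}|\operatorname{Cov}_{\nu_s}(1_D,1_D\circ T^k)|$. If $s=0$ or $L_s<r$, then $V_s\le Cr^2$, by independence or by Lemma \ref{ren}(a). For the remaining $s$, use \eqref{dbar} for $|k|\le2L_s^2$ and Lemma \ref{ren}(a) for larger $|k|$. This gives $V_s\le V_{s-1}+C/L_s$. Hence $V_s\le Cr^2$ for all $s\le t$.

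Put $b=\lceil\sqrt{n/p}\,\rceil$. We may assume $b\ge C_0r^2$, since otherwise the event is empty. Let $s\le t$ be the largest index with $L_s\le\sqrt b$. Then $\sum_{s<s'\le t}L_{s'}\epsilon_{s'}\le b^{-2}\le p/n$. By Lemma \ref{ren}(c) and \eqref{dbar}, replacing $\nu_t$ by $\nu_s$ costs a factor $e^{Cp}$ in the probability. It changes the centering of the sum by at most $Crp\le Cr\sqrt{np}$.

Work now under $\nu_s$. Cut $[1,n]$ into intervals of length $b$ (the last may be shorter), and let $Z_j$ be the corresponding centered sums. Then $|Z_j|\le b$ and $\E Z_j^2\le Cr^2b$, so $\E e^{\pm Z_j/b}\le e^{Cr^2/b}$. Sums with indices of the same parity depend on coordinates separated by gaps of length at least $b/2$. By Lemma \ref{ren}(a), decoupling across one gap costs a factor at most $1+C/b$. So for either parity
$$
\E\exp\Bigl(\pm\frac1b\sum_jZ_j\Bigr)\le\exp(Cr^2n/b^2)\le e^{Cr^2p}.
$$
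Since $bp\le2\sqrt{np}$, Markov's inequality completes the proof when $C_0$ is large.
\end{proof}

We can now define $P_t$. For $m\ge1$ and a block $D$ of length $r$, put
$$
q=\log(m+n_m)+r\log(2N).
$$
The \emph{level} of the pair $(m,D)$ is the least $t\ge1$ with $n_m+r\le L_t$. Set $P_1=P_1^*$. For $t\ge2$, a block $W$ is tested by the inequalities
\begin{equation}\label{test}
\Bigl|\sum_{i\in I}\bigl(1_D(T^{i+j}W)-\nu_{t-1}(D)\bigr)w_m(i)\Bigr|\le10\,C_0r^2\sqrt{n_mq}.
\end{equation}
Here $(m,D)$ ranges over the pairs of level $t$, $I$ over the subintervals of $[1,n_m]$, and $j$ over the shifts for which all coordinates involved lie in $W$. Only finitely many of these inequalities can fail, since they are trivial when $q\ge n_m$.

A $P_t^*$-distributed block is an initial segment of the process $\nu_{t-1}$ conditioned on a block boundary at the origin. This condition has probability at least $1/(3L_{t-1})$. Pairs of level $t$ satisfy $q\ge\frac12\log L_t$. By Lemma \ref{tail} with $p=100q$, the probability that some inequality fails is at most
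$$
3L_{t-1}\cdot L_t^2\cdot4L_t\cdot L_t^{-49}\sum_{m,D}e^{-2q}\le\epsilon_t.
$$
Let $\varrho(W)$ be the maximum of $1$ and of the ratios of the left to the right hand sides in \eqref{test}. We take $P_t(W)$ proportional to $(2-\varrho(W))_+P_t^*(W)$. Then \eqref{near} holds, and all blocks in the support of $P_t$ satisfy \eqref{test} up to a factor $2$.

By \eqref{dbar}, the measures $\nu_t$ converge in $\bar d$ to a measure $\nu$, which is Bernoulli by Lemma \ref{ren}(a). Let $\Sigma$ be its support. For each $t$, every block of $\Sigma$ occurs in a concatenation of blocks from the support of $P_t$.

Let $(m,D)$ have level $t\ge2$. A window of length $n_m+r$ meets at most two blocks of that level, and at most $r$ terms of our sum involve both. Moreover, $n_m|\nu(D)-\nu_{t-1}(D)|\le Cr$ by \eqref{dbar}. So for every $x\in\Sigma$,
$$
\Bigl|\sum_{i=1}^{n_m}\bigl(1_D(T^ix)-\nu(D)\bigr)w_m(i)\Bigr|\le Cr^2\sqrt{n_mq}.
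$$
For pairs of level $1$ the sum is at most $\sqrt{L_1n_m}$. Every local function is a linear combination of shifts of functions $1_D$, so the required estimate follows. Applied to the constant weights, it shows that $\Sigma$ is strictly ergodic.

It remains to adjust the entropy. By induction, each $P_t$ depends continuously on $P_0$. By Lemma \ref{ren}(b), each $\nu_t$ is then a $\bar d$-continuous function of $P_0$. The convergence $\nu_t\to\nu$ is uniform in $P_0$, so the entropy of $\nu$ is continuous in $P_0$. It equals zero when $P_0$ is a point mass. By \eqref{dbar}, it exceeds $h$ when $P_0$ is uniform and $L_1$ is large. Hence it equals $h$ for some $P_0$. \qed

\begin{thebibliography}{AKLR}

\bibitem[AKLR]{AKLR} E.~H. El Abdalaoui, J. Ku{\l}aga-Przymus, M. Lema\'nczyk and T. de la Rue, \emph{M\"obius disjointness for models of an ergodic system and beyond}, Israel J. Math. \textbf{228} (2018), 707--751.

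\bibitem[AW]{AW} A. Algom and Z. Wang, \emph{Arbitrarily slow decay in the M\"obius disjointness conjecture}, arXiv:2202.09491.

\bibitem[DS1]{DS1} T. Downarowicz and J. Serafin, \emph{Almost full entropy subshifts uncorrelated to the M\"obius function}, arXiv:1611.02084.

\bibitem[DS2]{DS2} T. Downarowicz and J. Serafin, \emph{A strictly ergodic, positive entropy subshift uniformly uncorrelated to the M\"obius function}, arXiv:1902.04162.

\bibitem[MR]{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

\bibitem[O]{O} D.~S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.

\bibitem[P]{P} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem[R]{R} T. Rothvoss, \emph{Constructive discrepancy minimization for convex sets}, SIAM J. Comput. \textbf{46} (2017), 224--234.

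\bibitem[Sa]{Sa} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study.

\bibitem[Sp]{Sp} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem[St]{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem[T]{T} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81} (1995), 73--205.

\end{thebibliography}

\end{document}
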